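\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title{On counting high-dimensional acyclic tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bounds of Linial and Morgenstern on the number of acyclic $d$-dimensional tournaments with $n$ vertices. Each bound comes from a recursion of Pascal type, which is solved in one line. The proof needs no asymptotic analysis, hyperplane arrangements or duality, and it gives both bounds for all $n>d$ with no error term. A separate argument improves the constant in the lower bound for every $d\ge2$. Together with a theorem of Linial and Peled, it shows that the constant in the upper bound is asymptotically correct as $d\to\infty$.
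\end{abstract}

\section{Introduction}

An acyclic tournament is a linear order, so there are $n!$ of them on $n$ labelled vertices. Leader and Tan~\cite{LT} studied tournaments in which the $d$-dimensional faces of a simplex are oriented in place of its edges. Linial and Morgenstern~\cite{LM} defined acyclicity for these objects and estimated the number $a_d(n)$ of acyclic ones. Their main result \cite[Theorem~2.1]{LM} says that for fixed $d\ge1$ and large $n$,
\begin{equation}\label{eq:LM}
\left(\frac{n}{e^{H_d}+o_n(1)}\right)^{\binom nd}\le a_d(n)\le\left(\frac{en}{d+1}\right)^{\binom nd},
\end{equation}
where $H_d=1+\frac12+\dots+\frac1d$ and $H_0=0$. Our purpose is to give a simpler proof.

We first fix the terminology. It is convenient to define acyclicity for an arbitrary list of vectors.

\begin{defn}
A {\em signing} of vectors $v_1,\dots,v_m$ in a real vector space is a choice of $\epsilon\in\{-1,1\}^m$. A {\em cycle} of $\epsilon$ is a relation $\sum_i c_i\epsilon_iv_i=0$ whose coefficients $c_i$ are nonnegative and not all zero. A signing with no cycle is {\em acyclic}.
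\end{defn}

A {\em $d$-face} is a set of $d+1$ vertices from $[n]=\{1,\dots,n\}$. The {\em boundary} of $\sigma=\{i_0<\dots<i_d\}$ is the vector
\[
\partial\sigma=\sum_{j=0}^d(-1)^{d-j}\,(\sigma\setminus\{i_j\})
\]
in the $\binom nd$-dimensional space whose basis is the set of $(d-1)$-faces. A {\em $d$-tournament} on $[n]$ is a signing of the $\binom n{d+1}$ vectors $\partial\sigma$. The vectors $\epsilon_\sigma\partial\sigma$ are the columns of the incidence matrix in~\cite{LM}, so acyclicity means here what it means there. The empty signing is acyclic, and hence $a_d(n)=1$ for $n\le d$. All logarithms are natural.

One property of boundaries can be read off the definition:
\begin{itemize}
\item[$(*)$] If $v>\max\tau$, then the terms of $\partial(\tau\cup\{v\})$ that contain $v$ are the terms of $-\partial\tau$, with $v$ added to each face.
\end{itemize}

In Section~\ref{sec:count} we prove~\eqref{eq:LM} in a slightly stronger form (Theorem~\ref{thm:main}). Section~\ref{sub:forest}, which is not needed for that proof, improves the lower bound. In Section~\ref{sec:sub} we recover the theorem of~\cite{LM} on large acyclic subtournaments, and Section~\ref{sec:final} contains some questions.

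\subsection{Earlier work}

We know of no proof of~\eqref{eq:LM} other than the original one. For the lower bound, it builds tournaments out of their links and iterates in the dimension to reach a product formula. The logarithm of the product is compared with an integral, which is evaluated by a binomial expansion and two identities for alternating sums. For the upper bound, it uses linear programming duality to match acyclic tournaments with the chambers of an arrangement, quotes a bound on the number of chambers, and finishes with an entropy estimate.

Of all this we keep only one step of the link construction, Inequality~\eqref{eq:cone} below, which we prove afresh. We solve it directly by Pascal's rule. This kind of induction was applied to collapsible hypertrees by Linial and Peled, who credit the construction to Kalai \cite[Section~1]{LP}. For the upper bound we apply deletion and contraction to the signings themselves. The recursion is the one behind Schl\"afli's count of regions (see~\cite{Cover}), but in this form it follows at once from the definition of a cycle. Thus both devices are known, and our contribution in Theorem~\ref{thm:main} is to show that they suffice. The improved bound in Section~\ref{sub:forest} appears to be new.

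\section{Counting acyclic tournaments}\label{sec:count}

\begin{theorem}\label{thm:main}
For all integers $n>d\ge1$,
\[
\left(\frac{n+1}{e^{H_d}}\right)^{\binom nd}\le a_d(n)\le\left(\frac{en}{d+1}\right)^{\binom nd}.
\]
\end{theorem}

This implies~\eqref{eq:LM}. Since $e^{-H_d}=(e^{-\gamma}+o_d(1))/d$, where $\gamma$ is Euler's constant, it also implies the form of the lower bound stated in~\cite{LM} for large $d$.

\begin{proof}[Proof of the lower bound]
With the convention $a_0(n)=n+1$, we claim that
\begin{equation}\label{eq:cone}
a_d(n)\ge a_d(n-1)\,a_{d-1}(n-1)\qquad(n,d\ge1).
\end{equation}
Granting this, we show by induction on $n$ that
\[
\log a_d(n)\ge\binom nd\bigl(\log(n+1)-H_d\bigr)\qquad(n,d\ge0).
\]
Equality holds if $d=0$ or $n=0$. Otherwise, \eqref{eq:cone} and the identity $\frac1d\binom{n-1}{d-1}=\frac1n\binom nd$ give
\begin{align*}
\log a_d(n)&\ge\binom{n-1}{d}(\log n-H_d)+\binom{n-1}{d-1}\Bigl(\log n-H_d+\frac1d\Bigr)\\
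&=\binom nd\Bigl(\log n+\frac1n-H_d\Bigr),
\end{align*}
and $\log n+\frac1n\ge\log(n+1)$.

It remains to check~\eqref{eq:cone}. For $d=1$ it reads $n!\ge(n-1)!\,n$. For $d\ge2$, take an acyclic $d$-tournament $\epsilon$ and an acyclic $(d-1)$-tournament $\delta$, both on $[n-1]$. Extend $\epsilon$ to $[n]$ by setting $\epsilon_{\tau\cup\{n\}}=\delta_\tau$. Different pairs give different tournaments, so it suffices to show that the extension is acyclic. Suppose that $\sum_\sigma c_\sigma\epsilon_\sigma\partial\sigma=0$ with all $c_\sigma\ge0$. By $(*)$, the terms containing $n$ give $\sum_\tau c_{\tau\cup\{n\}}\delta_\tau\partial\tau=0$. Since $\delta$ is acyclic, every $c_{\tau\cup\{n\}}$ is zero. The relation therefore involves only faces in $[n-1]$, where $\epsilon$ is acyclic, and the other coefficients vanish too.
\end{proof}

The upper bound holds for any list of vectors.

\begin{lem}\label{lem:upper}
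Let $0<t\le1$. Any $m$ vectors in a space of dimension $r$ have at most $(1+t)^m\,t^{-r}$ acyclic signings.
\end{lem}

\begin{proof}
We use induction on $m$. The case $m=0$ is clear. If $v_m=0$, no signing is acyclic, so assume $v_m\ne0$. Let $f$ count the acyclic signings of $v_1,\dots,v_m$. Let $f'$ count those of $v_1,\dots,v_{m-1}$, and $f''$ those of the images of $v_1,\dots,v_{m-1}$ in the quotient by $\mathbb Rv_m$.

Each signing counted by $f$ extends one counted by $f'$. If both extensions of a signing are acyclic, then that signing is also counted by $f''$, because a cycle in the quotient becomes a cycle of one of the extensions when a suitable multiple of $v_m$ is added. Hence
\[
f\le f'+f''\le(1+t)^{m-1}\bigl(t^{-r}+t^{-(r-1)}\bigr)=(1+t)^m\,t^{-r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
Take $m=\binom n{d+1}$, $r=\binom nd$ and $t=\frac{d+1}n$. Then $tm=\binom{n-1}d\le r$, and so $a_d(n)\le e^{tm}t^{-r}\le(e/t)^r$.
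\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\subsection{A better lower bound using forests}\label{sub:forest}

The inequality $f\le f'+f''$ is in fact an equality. This leads to a second proof of the lower bound in~\eqref{eq:LM}, with a larger constant. Call a set of $j$-faces a {\em forest} if their boundaries are linearly independent, and let $\phi_j(k)$ be the number of such forests on $[k]$. For example, the $j$-faces through a vertex $v$ form a forest, the {\em star} of $v$, since $\sigma\setminus\{v\}$ occurs in $\partial\sigma$ and in no other boundary from the star.

\begin{theorem}\label{thm:forest}
For all integers $n>d\ge2$,
\[
a_d(n)\ge\prod_{k=d}^{n-1}\phi_{d-1}(k)\ge\left(\frac{n-1}{d\,e^{1/d}}\right)^{\binom{n-1}d}.
\]
\end{theorem}

For fixed $d$ and large $n$ this beats Theorem~\ref{thm:main}, because $\log d+\frac1d<H_d$. We need the classical count of acyclic signings by sets with no broken circuit, which goes back to Whitney, Stanley and Zaslavsky~\cite{Wh,St,Za}. We include its proof. Given $v_1,\dots,v_m$, call $I\subseteq[m]$ {\em admissible} if there is no $j\in[m]$ for which $v_j$ lies in the span of $\{v_i: i\in I,\ i>j\}$.

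\begin{lem}\label{lem:nbc}
The number of acyclic signings equals the number of admissible sets.
\end{lem}

\begin{proof}
Both numbers are $1$ if $m=0$, and both are $0$ if $v_m=0$. Let $v_m\ne0$. The admissible sets that omit $m$ are those of $v_1,\dots,v_{m-1}$. A set $I\ni m$ is admissible exactly when $I\setminus\{m\}$ is admissible in the quotient by $\mathbb Rv_m$. By induction, it suffices to prove $f\ge f'+f''$ in the notation of Lemma~\ref{lem:upper}.

Take a signing counted by $f'$. If both of its extensions had cycles, both cycles would involve $v_m$, and a positive combination of them would be a cycle avoiding $v_m$. So at least one extension is acyclic. A signing counted by $f''$ is also counted by $f'$, and both of its extensions are acyclic, since a cycle of either would project to a cycle in the quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
List the $d$-faces so that their largest vertices are nondecreasing. For each $d\le k\le n-1$ choose a forest $F_k$ of $(d-1)$-faces on $[k]$, and put
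\[
I=\{\tau\cup\{k+1\}: d\le k\le n-1,\ \tau\in F_k\}.
\]
Different choices give different sets $I$, so the first inequality follows once we show that $I$ is admissible. If it is not, there is a linear relation, with nonzero coefficients, among the boundaries of a face $\sigma$ and of some later faces from $I$. Let $k+1$ be the largest vertex involved. If $k+1\in\sigma$, then all these faces lie in the star of $k+1$, which is impossible. If $k+1\notin\sigma$, then by $(*)$ the terms containing $k+1$ give a nontrivial relation in $F_k$, which is impossible as well.

Next we prove that
\begin{equation}\label{eq:kalai}
\phi_{d-1}(k)\ge(k/d)^s,\qquad\text{where }s=\binom{k-1}{d-1}.
\end{equation}
This bound is due to Kalai~\cite{Ka}, and the argument is that of Linial and Peled \cite[Section~3]{LP}. Each of the $k$ stars is a forest with $s$ faces. Given a forest with $j<s$ faces, at least $s-j$ faces of each star can therefore be added to it. A face lies in $d$ stars, so there are at least $(s-j)k/d$ ways to enlarge the forest by one face. This produces at least $s!\,(k/d)^s$ ordered forests with $s$ faces, and~\eqref{eq:kalai} follows.

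Finally, put $N=n-1$ and $R=\binom Nd$, and list the $d$-subsets of $[N]$ by their largest element. Exactly $\binom{k-1}{d-1}$ of them have largest element $k$. If the $j$-th set is one of these, then $j\le\binom kd\le(k/N)^dR$. Hence
\begin{equation}\label{eq:prod}
\prod_{k=d}^{N}k^{\binom{k-1}{d-1}}\ge\prod_{j=1}^RN\Bigl(\frac jR\Bigr)^{1/d}\ge\bigl(Ne^{-1/d}\bigr)^R,
\end{equation}
where we used $R!\ge(R/e)^R$. The second inequality of the theorem follows from \eqref{eq:kalai} and~\eqref{eq:prod}.
\end{proof}

Better counts of forests now give better constants. Put
\[
\kappa_d=\liminf_{n\to\infty}\ \frac1n\,a_d(n)^{1/\binom nd},
\]
so that \eqref{eq:LM} gives $e^{-H_d}\le\kappa_d\le e/(d+1)$. The ratio of these two bounds tends to $e^{1+\gamma}\approx4.84$ as $d$ grows. To close this gap we quote the main theorem of~\cite{LP}. It provides constants $\alpha_j<0$ $(j\ge2)$, tending to $0$ as $j\to\infty$, such that the number of forests on $[k]$ that consist of $\binom{k-1}j$ faces of dimension $j$ is at least
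\[
\Bigl((1-o_k(1))\,\frac{e^{1+\alpha_j}}{j+1}\,k\Bigr)^{\binom{k-1}j}.
\]

\begin{cor}\label{cor}
We have $\kappa_2\ge e^{-1/2}$, and $\kappa_d\ge e^{1+\alpha_{d-1}-1/d}/d$ for $d\ge3$. In particular, $(d+1)\kappa_d\to e$ as $d\to\infty$.
\end{cor}

\begin{proof}
Suppose that $b>0$ and $\phi_{d-1}(k)\ge(bk)^{\binom{k-1}{d-1}}$ for all large $k$. By Theorem~\ref{thm:forest} and~\eqref{eq:prod},
\[
a_d(n)\ge C\bigl(be^{-1/d}(n-1)\bigr)^{\binom{n-1}d},
\]
with $C>0$ independent of $n$. Since $\binom{n-1}d=(1-\frac dn)\binom nd$ and $n^{d/n}\to1$, we get $\kappa_d\ge be^{-1/d}$. For $d=2$, Cayley's count of $k^{k-2}$ trees allows every $b<1$. For $d\ge3$, the quoted theorem allows every $b<e^{1+\alpha_{d-1}}/d$. The last assertion follows because $\kappa_d\le e/(d+1)$.
\end{proof}

\section{Acyclic subtournaments}\label{sec:sub}

For completeness we derive the other principal result of~\cite{LM}, their Theorem~3.1. The ideas in this section are not new. The first half is the argument of Erd\H{o}s and Rado~\cite{ER} for end-homogeneous sets, a version of which is used in~\cite{LM}. The second half is the first-moment argument of~\cite{LM}, which now rests on Lemma~\ref{lem:upper} alone.

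\begin{theorem}
Fix $d\ge1$. The largest acyclic subtournament of a $d$-tournament on $[n]$ always has $\Omega(\log^{1/d}n)$ vertices. For a uniformly random $d$-tournament it has $O(\log^{1/d}n)$ vertices with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Call $U\subseteq[n]$ {\em end-homogeneous} if, for each $d$-subset $\tau$ of $U$, the sign $\epsilon_{\tau\cup\{y\}}$ is the same for all $y\in U$ with $y>\max\tau$. Such a set carries no cycle. Indeed, let $\sigma$ be the lexicographically first face with a positive coefficient in a cycle, and let $\tau=\sigma\setminus\{\max\sigma\}$. Every face of the cycle that contains $\tau$ is of the form $\tau\cup\{y\}$ with $y>\max\tau$, so the terms in $\tau$ cannot cancel.

Given a vertex $x$, define $1=u_1<\dots<u_k=x$ as follows. While $u_j<x$, let $u_{j+1}$ be the least $y>u_j$ such that $\epsilon_{\tau\cup\{y\}}=\epsilon_{\tau\cup\{x\}}$ for all $d$-subsets $\tau$ of $\{u_1,\dots,u_j\}$. The resulting set is end-homogeneous. From $k$ and the list of $\binom{k-1}d$ signs $\epsilon_{\tau\cup\{x\}}$ we can rerun the process and recover $x$. So if $K$ is the largest size of an end-homogeneous set, then $n\le K2^{\binom Kd}$, and $K=\Omega(\log^{1/d}n)$.

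In a random tournament, the expected number of acyclic sets of size $k>d$ is at most
\[
n^k\,a_d(k)\,2^{-\binom k{d+1}}=\exp\bigl(k\log n+O(k^d\log k)-\Omega(k^{d+1})\bigr)
\]
by Theorem~\ref{thm:main}. This tends to $0$ for $k=\lceil C\log^{1/d}n\rceil$ if $C$ is a large enough constant.
\end{proof}

\section{Closing comments and open questions}\label{sec:final}

We do not know whether the lower limit defining $\kappa_d$ is a limit when $d\ge2$, nor its value for any such $d$. In dimension two, Theorem~\ref{thm:main} and Corollary~\ref{cor} leave the range $0.606<\kappa_2<0.907$.

Admissible sets are linearly independent, so Lemma~\ref{lem:nbc} gives $a_d(n)\le\phi_d(n)$. For $d=1$ the two sides differ by a factor of $e^{(1+o(1))n}$. Is it true for $d\ge2$ that $\phi_d(n)/a_d(n)=e^{o(n^d)}$?

\end{document}
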